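\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Hi}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\DD}{\mathscr D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dE}{\mathrm d_{\mathcal E}}
\newcommand{\dJ}{\mathrm d_{J_1}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathsf m}

\title{Functional weak convergence of SDEs in the stable regime for\\ mixing sequences, moving averages and correlated CTRWs}
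\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a homogenisation theorem at the scale $n^{1/\alpha}$, $1<\alpha<2$, for equations driven by general stationary noise whose large values may cluster. We assume strong mixing at the rate $m^{1-\alpha}$, and the same rate for the probability that an average of $m$ absolute values exceeds a fixed constant. The exponent in the first assumption is optimal. The second assumption is then equivalent to tightness of a single scalar sum. Under these conditions the solutions are relatively compact, every limit solves an SDE whose jumps are the responses to a Poisson process of excursions, and we give a necessary and sufficient condition for convergence. The limit is in general neither an It\^o nor a Marcus equation. The main tool is a jump-counting inequality for stationary sums, which replaces the good decompositions of the semimartingale theory. We compute the limit for regularly varying time series and for all absolutely summable moving averages. This identifies the scaling limit of SDEs driven by correlated continuous-time random walks (CTRWs).
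\end{abstract}

\section{Introduction}

Consider a slow variable driven by a centred stationary sequence $(\zeta_k)$ through the recursion
\begin{equation}\label{eq:rec}
X_k=X_{k-1}+n^{-1}\mu(X_{k-1})+a_n^{-1}\sigma(X_{k-1})\,\zeta_k .
\end{equation}
If the noise has enough moments and mixes quickly, one takes $a_n=\sqrt n$, and the theory of diffusion approximation \cite{Kha,PK} shows that $X_{\lfloor nt\rfloor}$ converges to the solution of an SDE. No particular model for the noise is required. Its dependence survives only in the covariance and in a correction to the drift.

Models of anomalous diffusion call for such a theory when $a_n$ is of order $n^{1/\alpha}$ with $1<\alpha<2$. Here the dependence is harder to average out. Large values arrive in clusters, each cluster collapses to one jump of the limit, and the equation responds to the members of a cluster one after another. This paper proves a homogenisation theorem in this regime for general mixing noise.

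\subsection{Dependent heavy-tailed noise and convergence of SDEs}

The classical stability theory for SDEs \cite{JMP,KP} asks that the drivers split into local martingales and finite variation processes with uniform bounds. S\o jmark \& Wunderlich \cite{SW} verify such \emph{good decompositions} for uncorrelated CTRWs and deduce convergence of the corresponding SDEs \cite[Thm.~6.1]{SW}. They also explain that good decompositions can already fail for a moving average with two terms. For correlated noise they obtain convergence of delay equations \cite[Thm.~6.2]{SW}, in which the delay prevents the coefficient from reacting during a cluster. The equation \eqref{eq:rec} itself is not covered. Jump-diffusion limits under mixing conditions were studied by Fujiwara \& Kunita \cite{FK}, but, to our knowledge, not for clustering noise.

For the partial sums alone there is a well-developed theory; see \cite{AT,MNX} for linear processes and \cite{Jak,DH,BKS,MW,BPS,KS} for mixing sequences. For $\alpha>1$, the functional results of \cite{BKS,BPS} assume that the small values of the noise are negligible in the uniform norm. Control in this norm is too weak for differential equations (Proposition \ref{prop:sharp}).

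The closest work is that of Chevyrev, Friz, Korepanov \& Melbourne \cite{CFKM} and Chevyrev, Korepanov \& Melbourne \cite{CKM}. The latter paper shows that solutions converge if the drivers converge as \emph{decorated paths} and are tight in $p$-variation for some $p<2$, and that the limit need not be a Marcus equation. These two hypotheses are verified there for nonuniformly hyperbolic dynamical systems, by inducing to a uniformly hyperbolic map. We use the path space of \cite{CKM} and its principle of passing from drivers to solutions. Our contribution is the probabilistic theory for noise that has no such structure.

\subsection{Main contributions}

Suppose for now that $a_n=n^{1/\alpha}$, and let $\chi(m)$ be the strong mixing coefficients of $(\zeta_k)$. Our assumptions are
\[
\chi(m)=O(m^{1-\alpha}),\qquad \Pro\big(|\zeta_1|+\dots+|\zeta_m|>Km\big)=O(m^{1-\alpha})\quad\text{for some }K.
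\]
The mixing coefficients need not be summable, and no tail process, Markov structure or bound on the length of clusters is assumed. We prove the following.
\begin{enumerate}[(1)]
\item The expected number of increments larger than $u$ that the partial sums make up to time $n$ is at most $Cnu^{-\alpha}$, as for a stable process. Hence the drivers are tight in $p$-variation for every $p>\alpha$. Given the first assumption, the second is equivalent to tightness of $a_n^{-1}\sum_{k\le n}(|\zeta_k|-\E|\zeta_0|)$ (Theorems \ref{thm:jump} and \ref{thm:equiv}).
\item The solutions of \eqref{eq:rec} are relatively compact, and every limit solves an explicit SDE determined by a measure on excursions. All the equations converge if and only if the rescaled law of one block of the noise converges (Theorem \ref{thm:main}). With any smaller mixing exponent the solutions can diverge (Proposition \ref{prop:sharp}).
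\item We identify the excursion measure for regularly varying time series, and we prove the corresponding limit theorem for all absolutely summable moving averages and their CTRWs (Theorems \ref{thm:rv} and \ref{thm:ma}).
\end{enumerate}
The idea behind (1) is that the decomposition may depend on the size of the increments being counted. At the level $u$ we group the noise into blocks whose length is of order $u$, and the block sums then do split into martingales and finite variation processes with the right bounds.

We treat only $1<\alpha<2$, differentiable coefficients, and waiting times independent of the noise.

\subsection{Overview of the paper}

Section \ref{sec:setting} sets up the equations, the topology and the limit. Section \ref{sec:jump} presents the jump-counting inequality, Section \ref{sec:main} the homogenisation theorem, and Section \ref{sec:examples} the applications. The proofs are collected in Section \ref{sec:proofs}, following the order of the statements. The Appendix contains the deterministic estimates for Young equations.

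\section{The equations, decorated paths, and the scaling limits}\label{sec:setting}

We write $\|x\|_\infty$ for the uniform norm of a path and $\|x\|_{p,I}=\sup(\sum_j|x_{t_j}-x_{t_{j-1}}|^p)^{1/p}$ for its $p$-variation on an interval $I$. We let $N_u(x;I)$ be the largest number of pairs $s_1<t_1\le s_2<t_2\le\cdots$ in $I$ with $|x_{t_j}-x_{s_j}|>u$. The interval is omitted when it is clear.

\subsection{The approximating equations}

Fix $\alpha\in(1,2)$ and a positive nonincreasing function $h$ on $[1,\infty)$ that is regularly varying with index $-\alpha$. Put $h(u)=h(1)/u$ for $0<u<1$, and choose $a_n\uparrow\infty$ with $nh(a_n)\to1$. By Karamata's theorem, for $p>\alpha$ and $R>0$,
\begin{equation}\label{eq:kar}
nh(Ra_n)\to R^{-\alpha},\quad n\int_0^Ru^{p-1}h(ua_n)\dd u\to\frac{R^{p-\alpha}}{p-\alpha},\quad n\int_R^\infty h(ua_n)\dd u\to\frac{R^{1-\alpha}}{\alpha-1}.
\end{equation}
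The noise $(\zeta_k)_{k\in\mathbb Z}$ is strictly stationary, integrable and centred, with values in a separable Hilbert space $\Hi$. We set $Z^n_t=a_n^{-1}\sum_{k=1}^{\lfloor nt\rfloor}\zeta_k$.

A \emph{clock} is a sequence of processes $U^n$, independent of the noise, such that $nU^n$ is a counting process with unit jumps and $U^n\Rightarrow U$ locally uniformly for a continuous process $U$. We study
\begin{equation}\label{eq:Sn}\tag{$\mathrm S_n$}
\mathrm dX^n_t=b(X^n_{t-})\dd t+\mu(X^n_{t-})\dd U^n_t+\sigma(X^n_{t-})\dd Z^n_{U^n_t},\qquad X^n_0=x_0\in\R^d .
\end{equation}
The choice $U^n_t=\lfloor nt\rfloor/n$ and $b=0$ gives \eqref{eq:rec}, while a renewal process gives a CTRW.

Throughout, $b,\mu:\R^d\to\R^d$ and $\sigma:\R^d\to\mathcal L(\Hi,\R^d)$ have bounded first derivatives that are locally $\gamma$-H\"older, where $\alpha-1<\gamma\le1$. In particular, linear growth is allowed. Dependence on $(t,U^n_t)$ is obtained by adding two coordinates to $X^n$. Unless stated otherwise, $p$ is a fixed number in $(\alpha,1+\gamma)$.

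\subsection{Curves and decorated paths}

A \emph{step curve} is a c\`adl\`ag step function $\R\to\Hi$ that starts at $0$ and has finitely many jumps, called its steps. Let $\dE(e,e')=\inf_\rho\|e\circ\rho-e'\|_\infty$, where $\rho$ runs over the increasing homeomorphisms of $\R$. The completion $\cE=\cE(\Hi)$ of the step curves is a Polish space, and we call its elements \emph{curves}.

A curve has an endpoint $\bar e$ and a diameter $\|e\|$, both Lipschitz functions of $e$. We let $\|e\|_p$ be the smallest value of $\liminf\|e_k\|_p$ over step curves $e_k\to e$. This is lower semicontinuous and extends the $p$-variation of step curves. The increments of a c\`adl\`ag path on a compact interval trace a curve. An absolutely summable sequence $q=(q_j)_{j\in\mathbb Z}$ defines a curve $e(q)$ with steps $q_j$, and $\|e(q)\|_p\le\sum_j|q_j|$.

The Skorokhod topologies are not suitable here, because the solution may leave the segment between $X_{t-}$ and $X_t$ during a cluster. Following \cite{CKM}, we use the completion $\DD_T$ of the c\`adl\`ag paths on $[0,T]$ in the metric
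\[
\dJ(x,y)=\inf_\rho\ \|\rho-\mathrm{id}\|_\infty\vee\|x\circ\rho-y\|_\infty ,
\]
where $\rho$ now runs over the increasing homeomorphisms of $[0,T]$.

Let $x$ be c\`adl\`ag, let $\tau_i\in(0,T)$ be distinct, and let $\xi_i$ be curves with $\bar\xi_i=\Delta x_{\tau_i}$ and $\|\xi_i\|\to0$. For each $i\le M$, replace the jump at $\tau_i$ by a step curve within $M^{-2}$ of $\xi_i$, traced during a short interval at $\tau_i$. If the intervals shrink fast enough as $M\to\infty$, these paths form a Cauchy sequence, since two of them can be matched by time changes near the $\tau_i$. The limit $\hat x\in\DD_T$ is \emph{$x$ decorated by the $\xi_i$}. The same matching shows, for two paths decorated at the same times, that
\begin{equation}\label{eq:dec}
\dJ(\hat x,\hat x')\le\|x-x'\|_\infty+\sup_i\dE(\xi_i,\xi_i').
\end{equation}
Conversely, $\hat x$ determines each $\xi_i$, as the limit of the curves traced on intervals shrinking to $\tau_i$.

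\subsection{The limiting equation}

Let $e$ have steps $q_1,\dots,q_r$. For $x\in\R^d$, put $y_0=x$ and $y_j=y_{j-1}+\sigma(y_{j-1})q_j$. The \emph{response} $\Psi_e(x)$ is the curve with steps $y_j-y_{j-1}$, and we set
\[
\Phi_e(x)=y_r,\qquad G_e(x)=\Phi_e(x)-x-\sigma(x)\bar e .
\]

\begin{lem}[Response to a curve]\label{lem:resp}
The maps $\Psi$, $\Phi$ and $G$ extend to all curves with $\|e\|_p<\infty$, continuously on $\{\|e\|_p\le R\}\times\R^d$ for every $R$. For $\|e\|_p\le R$,
\[
\|\Psi_e(x)\|\le C_R(1+|x|)\|e\|_p,\qquad |G_e(x)|\le C_R(1+|x|)\|e\|_p^{1+\gamma},
\]
and on each ball $B$ the map $G_e$ has Lipschitz constant at most $C_{R,B}\|e\|_p^{1+\gamma}$.
\end{lem}

A measure $\nu$ on $\cE\setminus\{0\}$ is an \emph{excursion measure} if $\|e\|_p<\infty$ for $\nu$-a.e.\ $e$ and
\[
\int\big(\|e\|_p^p\wedge1\big)\,\nu(\mathrm de)+\int_{\|e\|>1}\|e\|\,\nu(\mathrm de)<\infty .
\]
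We allow $\nu=0$. Let $(t_i,e_i)$ be the atoms of a Poisson random measure with intensity $\mathrm dt\otimes\nu$, independent of $U$. Put
\[
\mm_\eps=\int_{\|e\|>\eps}\bar e\,\nu(\mathrm de),\qquad Z^\eps_t=\sum_{t_i\le t,\ \|e_i\|>\eps}\bar e_i-t\,\mm_\eps ,
\]
and let $Z=\lim_{\eps\to0}Z^\eps$ be the associated centred L\'evy process. Let $\tau_i$ be the a.s.\ unique time at which $U$ reaches $t_i$, with $\tau_i=\infty$ if it never does. The limiting equation is
\begin{equation}\label{eq:S}\tag{S}
X_t=x_0+\int_0^tb(X_{s-})\dd s+\int_0^t\mu(X_{s-})\dd U_s+\int_0^t\sigma(X_{s-})\dd Z_{U_s}+\sum_{\tau_i\le t}G_{e_i}(X_{\tau_i-}).
\end{equation}
Thus $X_{\tau_i}=\Phi_{e_i}(X_{\tau_i-})$. We shall see that \eqref{eq:S}, read as a Young equation, has exactly one c\`adl\`ag solution of finite $p$-variation, and that the integral against $Z_U$ is also an It\^o integral. For $U_t=t$, It\^o's formula gives the generator
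\[
\mathcal Af(x)=(b+\mu)(x)\cdot\nabla f(x)+\int\big[f(\Phi_e(x))-f(x)-\nabla f(x)\cdot\sigma(x)\bar e\,\big]\,\nu(\mathrm de).
\]
Let $\hat X$ be $X$ decorated by the curves $\Psi_{e_i}(X_{\tau_i-})$. We write $X^n\Rightarrow\hat X$ if $X^n$ converges in law to $\hat X$ in $\DD_T$ for every $T$, jointly with convergence of its finite-dimensional distributions to those of $X$.

\section{A jump-counting inequality in place of good decompositions}\label{sec:jump}

Our basic estimate uses only first moments and involves no mixing coefficients.

\begin{theorem}[Jump-counting inequality]\label{thm:jump}
Let $(f_k)$ be a stationary integrable sequence in a separable Hilbert space, adapted to a stationary filtration $(\cF_k)$, and let $S_n=f_1+\dots+f_n$. Fix $\kappa\in(0,1)$ and define
\begin{gather*}
\omega(m)=\E\Big(\frac1m\sum_{k=1}^m|f_k|-1\Big)^{+}+\frac1m\,\E\big|\E[S_{2m}-S_m\,|\,\cF_0]\big|,\\
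\omega^*(u)=u^{-\kappa}\Big(1\vee\max_{1\le m\le u}m^\kappa\omega(m)\Big).
\end{gather*}
There is a constant $C_\kappa$, depending only on $\kappa$, such that for all $n\ge1$ and $u\ge1$,
\[
\E N_u(S;[0,n])\le C_\kappa\,\frac nu\,\omega^*(u).
\]
\end{theorem}

For martingales, inequalities of this kind go back to L\'epingle, Pisier \& Xu, and Bourgain \cite{Lep,PX,Bou}, and we use the simplest of them in the proof. For bounded functions of slowly mixing Markov chains, related bounds on the probability of at least one large increment are given in \cite{DGM}.

\begin{remark}[Dynamical systems]
Let $v$ be a bounded observable of a measure-preserving map whose transfer operator satisfies $\|P^kv\|_{L^1}=O(k^{1-\alpha})$. Reversing time and scaling $v$ gives $\omega(m)=O(m^{1-\alpha})$. As in Theorem \ref{thm:equiv} below, the Birkhoff sums at the scale $n^{1/\alpha}$ are then tight in $p$-variation for all $p>\alpha$. In \cite{CFKM} this tightness is obtained by inducing. Here it follows from decay of correlations alone.
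\end{remark}

Let $\chi(m)$ be the supremum of $|\Pro(A\cap B)-\Pro(A)\Pro(B)|$ over $A\in\sigma(\zeta_k:k\le0)$ and $B\in\sigma(\zeta_k:k>m)$. Our mixing and large deviation conditions are
\begin{gather}
\chi(m)=O(mh(m)),\label{eq:M}\tag{M}\\
\Pro\big(|\zeta_1|+\dots+|\zeta_m|>Km\big)=O(mh(m))\quad\text{for some }K<\infty .\label{eq:LD}\tag{LD}
\end{gather}
Every bounded sequence satisfies \eqref{eq:LD}. For an i.i.d.\ sequence it says that $\Pro(|\zeta_0|>u)=O(h(u))$.

Call a measurable map $\varphi$ from $\Hi$ to a separable Hilbert space \emph{dominated} if $|\varphi(z)|\le|z|$, and write $S^\varphi_n=\sum_{k=1}^n(\varphi(\zeta_k)-\E\varphi(\zeta_0))$.

\begin{theorem}[Characterisation of tightness in $p$-variation]\label{thm:equiv}
Under \eqref{eq:M}, the following are equivalent.
\begin{enumerate}[(i)]
\item Condition \eqref{eq:LD} holds.
\item There is $C$ such that $\E N_u(S^\varphi;[0,n])\le Cnh(u)$ for all $n\ge1$, $u>0$ and dominated $\varphi$.
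\item The sequence $a_n^{-1}\|S^\varphi\|_{p,[0,n]}$ is tight for every $p>\alpha$ and every dominated $\varphi$.
\item The sequence $a_n^{-1}\sum_{k=1}^n(|\zeta_k|-\E|\zeta_0|)$ is tight.
\end{enumerate}
\end{theorem}

The proof that (iv) implies (i) applies to any nonnegative integrable function of $\zeta_k$. So, if $\zeta_k$ has finitely many coordinates and these are bounded below, the four conditions are also equivalent to tightness of $Z^n_1$. For such noise, under \eqref{eq:M}, a central limit theorem at one time already gives tightness in $p$-variation.

\section{Convergence of SDEs driven by mixing sequences}\label{sec:main}

\subsection{General conditions for convergence}

We first isolate the property of the drivers that will be verified in each application.

\begin{defi}[Excursion decompositions]\label{def:ED}
The drivers $Z^n$ have \emph{excursion decompositions} with excursion measure $\nu$ if, for every $T$ and every $\eps$ in some sequence decreasing to zero, there are step processes $J^{n,\eps}$ on $[0,T]$ with the following properties.
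\begin{enumerate}[(i)]
\item The sequences $\|Z^n\|_{p,[0,T]}$ and, for each $\eps$, $\|J^{n,\eps}\|_{p,[0,T]}$ are tight.
\item With $Z^{n,\eps}_t=J^{n,\eps}_t-\mm_\eps\lfloor nt\rfloor/n$, for every $\delta>0$,
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\Pro\big(\|Z^n-Z^{n,\eps}\|_{p,[0,T]}>\delta\big)=0 .
\]
\item With probability tending to one, $J^{n,\eps}$ moves only during finitely many disjoint intervals of length $o(1)$. The ordered list of their left endpoints, together with the curves traced on them, converges in law to the list of atoms $(t_i,e_i)$ with $t_i\le T$ and $\|e_i\|>\eps$.
\end{enumerate}
\end{defi}

The next statement is a version of the continuity principle of \cite{CKM}. We prove it directly, since we need random clocks, unbounded coefficients and the form \eqref{eq:S} of the limit.

\begin{prop}[From drivers to solutions]\label{prop:transfer}
If the $Z^n$ have excursion decompositions, then \eqref{eq:S} has a unique c\`adl\`ag solution of finite $p$-variation, and $X^n\Rightarrow\hat X$. If, for $\nu$-a.e.\ $e$ and all $x$, the curve $\Psi_e(x)$ runs monotonically along a segment, then also $X^n\Rightarrow X$ in the $M_1$ topology.
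\end{prop}

\subsection{The homogenisation theorem}

Choose any integers $r_n$ with $r_n/a_n\to\infty$ and $r_n/n\to0$. Let $e^n_i$ be the curve with steps $\zeta_k/a_n$, $(i-1)r_n<k\le ir_n$, and define
\[
\nu_n=\frac n{r_n}\,\Pro(e^n_1\in\cdot\,).
\]
We write $\nu_n\to\nu$ if $\nu$ is a measure on $\cE\setminus\{0\}$ that is finite outside each neighbourhood of $0$, and $\int f\dd\nu_n\to\int f\dd\nu$ for all bounded continuous $f$ vanishing near $0$. This is an analogue for curves of the large deviation conditions that Jakubowski \cite{Jak} uses for sums.

\begin{theorem}[Homogenisation in the stable regime]\label{thm:main}
Assume \eqref{eq:M} and \eqref{eq:LD}.
\begin{enumerate}[(a)]
\item If $\nu_n\to\nu$ along a subsequence, then $\nu$ is an excursion measure and, along that subsequence, $X^n\Rightarrow\hat X$ for all coefficients and clocks, where $X$ solves \eqref{eq:S}.
\item If $\dim\Hi<\infty$, every subsequence has a further subsequence along which $\nu_n$ converges. Thus $(X^n)$ is relatively compact in law, and all its limits are given by \eqref{eq:S}.
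\item If $\dim\Hi<\infty$, then $X^n$ converges in law in every $\DD_T$, for all coefficients and clocks, if and only if $\nu_n$ converges.
\end{enumerate}
\end{theorem}

\begin{remark}[Noise that is not of product form]
Take the Sobolev space $\Hi=H^s(\R^d;\R^d)$ with $s>d/2+2$, and $\sigma(x)f=f(x)$. Then (a) covers the recursion $X_k=X_{k-1}+n^{-1}\mu(X_{k-1})+a_n^{-1}F_k(X_{k-1})$ for a stationary sequence of random vector fields $F_k$. Part (b) remains true if the fields have a common compact support and \eqref{eq:LD} holds in $H^{s+1}$, because its proof uses finite dimensionality only for the compactness of bounded sets.
\end{remark}

The mixing rate cannot be relaxed, even for bounded noise.

\begin{prop}[The mixing exponent is optimal]\label{prop:sharp}
Let $a_n=n^{1/\alpha}$ and $0<r<\alpha-1$. There is a bounded, centred, stationary sequence in $\R^2$ with $\chi(m)=O(m^{-r})$ such that, in probability,
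\[
\sup_{t\le1}|Z^n_t|\to0\qquad\text{and}\qquad\int_0^1Z^{n,1}_{t-}\dd Z^{n,2}_t\to\infty .
\]
Hence the solutions of \eqref{eq:rec} with $\mu=0$ and $\sigma(x)=\operatorname{diag}(1,x_1)$ are not tight.
\end{prop}

\section{Regularly varying time series, moving averages and correlated CTRWs}\label{sec:examples}

In this section $\dim\Hi<\infty$.

\subsection{Regularly varying time series}

Suppose that all finite-dimensional distributions of $(\zeta_k)$ are regularly varying with index $\alpha$, and take $h(u)=\Pro(|\zeta_0|>u)$ for $u\ge1$. The standard anticlustering condition is
\begin{equation}\label{eq:AC}\tag{AC}
\lim_{l\to\infty}\limsup_{n\to\infty}\Pro\Big(\max_{l\le|k|\le r_n}|\zeta_k|>ua_n\ \Big|\ |\zeta_0|>ua_n\Big)=0\quad\text{for all }u>0 .
\end{equation}
Under \eqref{eq:AC}, Basrak, Planini\'c \& Soulier \cite[Lem.~3.3]{BPS} prove that
\begin{equation}\label{eq:BPS}
\frac n{r_n}\,\Pro\big((\zeta_1,\dots,\zeta_{r_n})/a_n\in\cdot\,\big)\ \longrightarrow\ \nu^\circ=\vartheta\int_0^\infty\Pro(yQ\in\cdot\,)\,\alpha y^{-\alpha-1}\dd y .
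\end{equation}
The convergence holds away from $0$ in the space of two-sided null sequences modulo shifts, with the uniform distance. Here $\vartheta\in(0,1]$ is the candidate extremal index, and $Q=(Q_j)_{j\in\mathbb Z}$ is the typical cluster, normalised so that $\sup_j|Q_j|=1$. Both are explicit in terms of the tail process.

We add the condition that large deviations of $\sum_k|\zeta_k|$ come from large values: for some $K$,
\begin{equation}\label{eq:LD0}\tag{$\mathrm{LD}_0$}
\lim_{\eps\to0}\limsup_{m\to\infty}\frac1{mh(m)}\,\E\Big(\frac1m\sum_{k=1}^m\big(|\zeta_k|\wedge\eps m\big)-K\Big)^{+}=0 .
\end{equation}
Unlike the usual condition on small values, this concerns one nonnegative sum at one time.

\begin{theorem}[Convergence of SDEs driven by regularly varying time series]\label{thm:rv}
Assume \eqref{eq:AC}, \eqref{eq:LD0} and $\chi(m)=o(mh(m))$. Then $\E(\sum_j|Q_j|)^\alpha<\infty$, and $X^n\Rightarrow\hat X$ with
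\[
\nu=\vartheta\int_0^\infty\Pro\big(e(yQ)\in\cdot\,\big)\,\alpha y^{-\alpha-1}\dd y .
\]
\end{theorem}

\begin{cor}[Geometrically ergodic Markov chains]\label{cor:markov}
Let $(\zeta_k)$ be a centred, stationary, regularly varying Markov chain. Suppose there are $C<\infty$ and $\varrho<1$ such that
\[
\big|\E[f(\zeta_k)\,|\,\zeta_0]-\E f(\zeta_0)\big|\le C\varrho^k(1+|\zeta_0|)\quad\text{whenever }k\ge1\text{ and }|f|\le1+|\cdot| .
\]
Then the assumptions of Theorem \ref{thm:rv} hold.
\end{cor}

The hypothesis is geometric ergodicity with the Lyapunov function $1+|z|$. Under the usual irreducibility conditions it holds for Kesten's scalar stochastic recurrence equation with tail index $\alpha$, and so for the GARCH(1,1) variance process; see \cite{MW,KS} for these models.

\subsection{Moving averages and correlated CTRWs}

Linear processes need not be strongly mixing, so we verify Definition \ref{def:ED} for them directly. Let $(\theta_k)$ be i.i.d., centred and regularly varying with index $\alpha$. Take $h(u)=\Pro(|\theta_0|>u)$ for $u\ge1$, and let $\Lambda$ be the vague limit of $n\Pro(\theta_0/a_n\in\cdot\,)$. Let
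\[
\zeta_k=\sum_{j\ge0}c_j\theta_{k-j},\qquad c_j\in\R,\qquad 0<\sum_j|c_j|<\infty,\qquad\psi=\sum_jc_j ,
\]
and let $e_z$ be the curve with steps $c_0z,c_1z,\dots$.

\begin{theorem}[Convergence of SDEs driven by moving averages and correlated CTRWs]\label{thm:ma}
For every clock, $X^n\Rightarrow\hat X$, where $\nu$ is the image of $\Lambda$ under $z\mapsto e_z$. In \eqref{eq:S} we have $Z=\psi Z^\circ$, where $Z^\circ$ is the centred stable process with L\'evy measure $\Lambda$. A jump $z$ of $Z^\circ_U$ moves the solution from $x$ to
\[
\lim_{j\to\infty}y_j,\qquad\text{where }y_{-1}=x,\quad y_j=y_{j-1}+c_j\,\sigma(y_{j-1})z .
\]
If $d=\dim\Hi=1$, all $c_j\ge0$ and $\sigma\ge0$, then $X^n\Rightarrow X$ in the $M_1$ topology.
\end{theorem}

To obtain the correlated CTRWs of \cite{MNX,SW}, let $nU^n_t$ count the renewals up to time $n^{1/\beta}t$, for positive i.i.d.\ waiting times in the normal domain of attraction of a $\beta$-stable law, $0<\beta<1$. Then $U$ is an inverse stable subordinator. Our scale parameter $n$, which need not be an integer, is the $n^\beta$ of \cite{SW}. Theorem \ref{thm:ma} needs no delay, and no condition on the $c_j$ beyond absolute summability.

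The limit retains the individual coefficients, although the limit of the drivers depends only on $\psi$. For $\sigma(x)=x$ in one dimension, a jump $z$ multiplies the solution by $\prod_j(1+c_jz)$. Comparing zeros shows that this is the It\^o factor $1+\psi z$ only when a single $c_j$ is nonzero, and that it is never the Marcus factor $\mathrm e^{\psi z}$. If $\psi=0$, then $Z$ vanishes and the solution still jumps.

\section{Proofs}\label{sec:proofs}

Constants $C$ may change from line to line. We use the elementary inequalities
\begin{equation}\label{eq:N}
N_{u+v}(x+y)\le N_u(x)+N_v(y),\qquad N_u(x)\le\frac{\|x\|_1}u,\qquad\|x\|_p^p\le p\int_0^\infty u^{p-1}N_u(x)\dd u .
\end{equation}
For a martingale $M$ in a Hilbert space, with differences $D_i$, we have the known bounds \cite{Lep,PX}
\begin{equation}\label{eq:mart}
\E N_u(M)\le\frac4{u^2}\sum_i\E|D_i|^2,\qquad\E\|M\|_p^p\le C_p\sum_i\E|D_i|^p\quad(1<p<2).
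\end{equation}
For the first, stop each time $M$ has moved by more than $u/2$ since the previous stop. Every interval with an increment larger than $u$ contains a stop, and the increments between stops are orthogonal. For the second, split each $D_i$ at the level $u$ and recentre both parts, which gives
\[
\E N_{2u}(M)\le\sum_i\Big(4u^{-2}\E\big[|D_i|^2;|D_i|\le u\big]+2u^{-1}\E\big[|D_i|;|D_i|>u\big]\Big),
\]
and integrate using \eqref{eq:N}. The same arguments apply to compensated Poisson sums.

\subsection{Proofs pertaining to Section \ref{sec:setting}}

\begin{proof}[Proof of Lemma \ref{lem:resp}]
Let $e,e'$ be step curves with $p$-variation at most $R$ and $\dE(e,e')<\delta$. Parametrise them so that $\|e-e'\|_\infty<\delta$. For $p<p'<1+\gamma$,
\[
\|e-e'\|_{p'}\le(2\delta)^{1-p/p'}(2R)^{p/p'} .
\]
By Lemma \ref{lem:young} with exponent $p'$, the response is therefore uniformly continuous in $(e,x)$ when $\|e\|_p$ and $|x|$ are bounded. This gives the extensions, and it suffices to prove the bounds for step curves.

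Let $y$ solve $\mathrm dy=\sigma(y_-)\dd e$ from $x$. Lemma \ref{lem:young} gives $\|y\|_p\le C(1+|x|)$, and \eqref{eq:YL2} improves this to $\|y\|_p\le C(1+|x|)\|e\|_p$. Since $G_e(x)=\int(\sigma(y_-)-\sigma(x))\dd e$, \eqref{eq:YL} yields $|G_e(x)|\le C(1+|x|)\|e\|_p^2$.

Now let $y'$ be the solution from $x'$, where $x,x'\in B$, and put $v=y-y'$. Lemma \ref{lem:young} gives $\|v\|_\infty+\|v\|_p\le C|x-x'|$. By \eqref{eq:YL2} and \eqref{eq:diff}, it follows that $\|v\|_p\le C|x-x'|\,\|e\|_p$. Using \eqref{eq:diff} again, $\|\sigma(y)-\sigma(y')\|_{p/\gamma}\le C|x-x'|\,\|e\|_p^\gamma$. Then \eqref{eq:YL} gives the Lipschitz bound.
\end{proof}

\subsection{Proofs pertaining to Section \ref{sec:jump}}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Let $\pi$ be the nearest-point projection onto the closed unit ball. Both $\pi$ and $\mathrm{id}-\pi$ are $1$-Lipschitz. For a block length $m$, put
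\[
B_i=\frac{S_{im}-S_{(i-1)m}}m,\qquad Y_i=\pi(B_i),\qquad v(m)=\E|Y_1|^2 .
\]
Let $\omega_1(m)$ be the first term of $\omega(m)$. Since $|B_i-Y_i|=(|B_i|-1)^+$, we have
\begin{equation}\label{eq:blocks}
\E|B_i-Y_i|\le\omega_1(m),\qquad\E\big|\E[Y_i\,|\,\cF_{(i-2)m}]\big|\le\omega(m).
\end{equation}

\emph{Step 1: a recursion for $v$.} Let $\bar B$ and $\bar Y$ be the averages of the first $L$ of the $B_i$ and $Y_i$. As $|Y_j|\le1$, \eqref{eq:blocks} gives $|\E\langle Y_j,Y_i\rangle|\le\omega(m)$ for $j\le i-2$. Hence
\[
\E|\bar Y|^2\le\frac3L\,v(m)+\omega(m).
\]
Since $\pi(\bar Y)=\bar Y$, we have $|\pi(\bar B)-\bar Y|\le2\wedge|\bar B-\bar Y|$, and so $\E|\pi(\bar B)-\bar Y|^2\le2\omega(m)$. Now $\bar B=S_{Lm}/(Lm)$, and therefore
\[
v(Lm)\le\frac6L\,v(m)+6\,\omega(m).
\]
Fix $L$ with $6L^{\kappa-1}\le1/2$. The numbers $V_j=L^{j\kappa}v(L^j)$ satisfy $V_0\le1$ and $V_{j+1}\le V_j/2+6L^\kappa L^{j\kappa}\omega(L^j)$. By induction,
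\begin{equation}\label{eq:v}
v(m)\le12L^\kappa\omega^*(m)\qquad\text{whenever $m$ is a power of $L$.}
\end{equation}

\emph{Step 2: the decomposition at the level $m$.} Let $m$ be a power of $L$. For $0\le k\le nm$, put $i(k)=\lfloor k/m\rfloor$ and $P_k=(S_k-S_{i(k)m})/m$. Then
\[
\frac{S_k}m=\sum_{i\le i(k)}Y_i+\pi(P_k)+A_k,\qquad A_k=\sum_{i\le i(k)}(B_i-Y_i)+P_k-\pi(P_k).
\]
Within a block, including its last step, the increments of $A$ are those of $\mathrm{id}-\pi$ applied to the normalised running sum of the block. The polygonal path of this running sum starts at $0$, so it stays in the unit ball for its first unit of length. The variation of $A$ over the block is thus at most $(m^{-1}\sum|f_k|-1)^+$, the sum being over the block. Consequently $\E\|A\|_1\le n\omega(m)$.

Let $D_i=Y_i-\E[Y_i\,|\,\cF_{(i-2)m}]$. The $D_i$ with odd indices are martingale differences, as are those with even indices, and $\E|D_i|^2\le v(m)$. So $\sum_{i\le i(k)}Y_i=M'_k+M''_k+A'_k$, where $M'$ and $M''$ are the two martingales and $\E\|A'\|_1\le n\omega(m)$ by \eqref{eq:blocks}. Since $N_2(\pi(P))=0$, \eqref{eq:N}, \eqref{eq:mart} and \eqref{eq:v} give
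\[
\E N_{5m}(S;[0,nm])\le\E\big[N_1(M')+N_1(M'')+N_1(A+A')\big]\le4nv(m)+2n\omega(m)\le C_\kappa n\,\omega^*(m).
\]

\emph{Step 3: general times and levels.} The count $N_u$ is superadditive over adjacent intervals. By stationarity,
\[
\E N_{5m}(S;[0,n])\le\frac1m\,\E N_{5m}(S;[0,nm])\le C_\kappa\frac nm\,\omega^*(m).
\]
For $u\ge5$, choose a power $m$ of $L$ with $5m\le u<5Lm$. Then $N_u\le N_{5m}$ and $\omega^*(m)\le(5L)^\kappa\omega^*(u)$, which proves the claim. For $1\le u<5$, use $\E N_u\le n\E|f_1|/u\le n(1+\omega(1))/u$.
\end{proof}

From now on $\cF_k=\sigma(\zeta_j:j\le k)$, $w_k=|\zeta_k|$, $\bar w=\E w_0$ and $W_m=w_1+\dots+w_m$. Let $V$ and $Y$ take values in the unit ball of a Hilbert space, with $V$ measurable for $\cF_0$ and $Y$ measurable for $\sigma(\zeta_k:k>m)$. The covariance inequality of Dehling \& Philipp \cite{DP} states that $|\E\langle V,Y\rangle-\langle\E V,\E Y\rangle|\le C\chi(m)$, with an absolute constant. Taking $V$ to be the direction of $\E[Y|\cF_0]-\E Y$ gives
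\begin{equation}\label{eq:cov}
\E\big|\E[Y\,|\,\cF_0]-\E Y\big|\le C\chi(m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
(i)$\Rightarrow$(ii). We may increase $K$ so that $K>\bar w$. Put $g(m)=\E(W_m/m-K)^+$. The noise is ergodic by \eqref{eq:M}, so $g(m)\to0$. For $x,y\ge0$,
\[
(x-K)^++(y-K)^+\le(x+y-2K)^++K\ind_{\{x>K\}}+K\ind_{\{y>K\}} .
\]
Applied to two consecutive block averages, this gives $g(m)\le g(2m)+K\Pro(W_m>Km)$. We iterate, using \eqref{eq:LD}, Potter's bounds and $\alpha>1$, and obtain
\begin{equation}\label{eq:g}
g(m)\le C\sum_{j\ge0}2^jm\,h(2^jm)\le Cmh(m).
\end{equation}

Let $\varphi$ be dominated and put $f_k=(\varphi(\zeta_k)-\E\varphi(\zeta_0))/(K+\bar w)$. In the notation of the previous proof, $\omega_1(m)\le g(m)/(K+\bar w)$. Since $\E B_2=0$, we have $|\E Y_2|\le\omega_1(m)$. Thus \eqref{eq:blocks} and \eqref{eq:cov} give $\E|\E[B_2|\cF_0]|\le2\omega_1(m)+C\chi(m)$, so that
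\begin{equation}\label{eq:omega}
\omega(m)\le C\big(g(m)+\chi(m)\big)\le Cmh(m).
\end{equation}
Fix $\kappa\in(\alpha-1,1)$. The function $u^{1+\kappa}h(u)$ is regularly varying with positive index, so it tends to infinity and is asymptotic to its running maximum. Hence $\omega^*(u)\le Cuh(u)$, and Theorem \ref{thm:jump} gives $\E N_u(S;[0,n])\le Cnh(u)$ for $u\ge1$. For $u<1$ the same bound follows from the second inequality in \eqref{eq:N}. Multiplying $S$ by $K+\bar w$ only changes the constant.

(ii)$\Rightarrow$(iii). Write $x=S^\varphi/a_n$ on $[0,n]$. By (ii), \eqref{eq:N} and \eqref{eq:kar},
\[
\limsup_n\Pro\big(N_R(x)\ge1\big)\le CR^{-\alpha},\qquad\limsup_n\E\big[\|x\|_p^p;\ N_R(x)=0\big]\le C_pR^{p-\alpha}.
\]
These two bounds give tightness.

(iii)$\Rightarrow$(iv). Take $\varphi(z)=|z|$.

(iv)$\Rightarrow$(i). We adapt the proof of Ottaviani's inequality, using the positivity of $w_k$ to skip a block. Let $\tilde W_j=W_j-j\bar w$ and $\delta=1/20$. Choose $A$ with $\Pro(|\tilde W_j|>Aa_j)\le\delta$ for all $j$. Given $m$, put $L=\lfloor c/(mh(m))\rfloor$ and $n=Lm$. Then $a_n/m\to c^{1/\alpha}$ as $m\to\infty$. By \eqref{eq:M}, we can fix $c>0$ so small that $Aa_n\le m$ and $L\chi(m)\le\delta$ for all large $m$.

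Let $F_i$ be the event that $i$ is the first index in $\{1,\dots,L\}$ with $\tilde W_{im}>(2+\bar w)m$, and let
\[
H_i=\{\tilde W_n-\tilde W_{n\wedge(i+1)m}\ge-m\}.
\]
Then $\Pro(H_i)\ge1-\delta$. The increment of $\tilde W$ over one block is at least $-\bar wm$, so $\tilde W_n>m$ on $F_i\cap H_i$. Therefore
\[
\delta\ge\sum_{i\le L}\Pro(F_i\cap H_i)\ge(1-\delta)\,\Pro\Big(\max_{i\le L}\tilde W_{im}>(2+\bar w)m\Big)-L\chi(m),
\]
and the last probability is at most $3\delta$. The reversed sequence has the same mixing coefficients, so the same bound holds for $\max_{i\le L}(\tilde W_n-\tilde W_{(i-1)m})$. With probability at least $1-7\delta$, we thus have, for all $i\le L$,
\[
\tilde W_{im}-\tilde W_{(i-1)m}=\tilde W_{im}+(\tilde W_n-\tilde W_{(i-1)m})-\tilde W_n\le(5+2\bar w)m .
\]
Put $K=5+3\bar w$. Considering only the odd blocks and using mixing once more,
\[
\big(1-\Pro(W_m>Km)\big)^{L/2}\ge1-7\delta-L\chi(m)\ge\tfrac12 .
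\]
Hence $\Pro(W_m>Km)\le2(\log2)/L=O(mh(m))$.
\end{proof}

\subsection{Proofs pertaining to Section \ref{sec:main}}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Fix $T$. As $U^n_T$ is tight, we may stop the clocks and assume that they are bounded by a constant $T'$. We use Definition \ref{def:ED} on $[0,T']$, with the $J^{n,\eps}$ independent of the clocks. Note that a monotone time change does not increase $p$-variation.

\emph{Step 1: the limiting equation.} Let $X^\eps$ solve \eqref{eq:S} with $Z^\eps$ in place of $Z$ and with the sum restricted to $\|e_i\|>\eps$. This process is explicit. It moves by $\Phi_{e_i}$ at finitely many times $\tau_i$, and between them it solves $\mathrm dx=b(x)\dd t+(\mu(x)-\sigma(x)\mm_\eps)\dd U$.

As $\nu$ is an excursion measure, $\sum_{t_i\le T'}\|e_i\|_p^p<\infty$ almost surely. By \eqref{eq:mart},
\[
\E\|Z-Z^\eps\|_{p,[0,T']}^p\le CT'\int_{\|e\|\le\eps}|\bar e|^p\,\nu(\mathrm de)\to0 .
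\]
By Lemma \ref{lem:resp}, we can apply Lemma \ref{lem:young} with $\Sigma=(b,\mu,\sigma)$ and with $\lambda_i$ a multiple of $\|e_i\|_p^{1+\gamma}$, which is summable. It shows that $X^\eps$ converges in probability, in $p$-variation, to a process $X$. By \eqref{eq:YL2}, \eqref{eq:diff} and dominated convergence in the sum, $X$ solves \eqref{eq:S}. Lemma \ref{lem:young} also gives uniqueness. Lemma \ref{lem:resp} and \eqref{eq:dec} give $\hat X^\eps\to\hat X$ in probability: each response converges, and all but finitely many are uniformly small.

The processes $X^\eps$, and hence $X$, are adapted to the filtration generated by the whole path of $U$ and the atoms with $t_i\le U_t$. In this filtration $Z_U$ is a local martingale. Left Riemann sums converge both to the Young integral and to the It\^o integral, so the two agree.

\emph{Step 2: removing the small excursions.} Let $X^{n,\eps}$ solve \eqref{eq:Sn} with $Z^{n,\eps}$ in place of $Z^n$. By Definition \ref{def:ED}(i), (ii) and Lemma \ref{lem:young},
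\[
\lim_{\eps\to0}\limsup_{n\to\infty}\Pro\big(\|X^n-X^{n,\eps}\|_\infty>\delta\big)=0\qquad\text{for all }\delta>0 .
\]

\emph{Step 3: convergence for fixed $\eps$.} Passing to subsequences and using Skorokhod's representation, we may assume that, almost surely, $U^n\to U$ uniformly, the lists in Definition \ref{def:ED}(iii) converge, and $\|J^{n,\eps}\|_p$ stays bounded. By independence, almost surely no $t_i$ equals $U_T$ or one of the countably many levels at which $U$ is flat. So, if $t_i<U_T$, the process $J^{n,\eps}_{U^n}$ traces its $i$-th curve within an interval $I^n_i$ around $\tau_i$ that shrinks to $\tau_i$.

Outside these intervals, the driver of $X^{n,\eps}$ has the increments of $(t,U^n_t,-\mm_\eps U^n_t)$. This path converges uniformly and has bounded variation, so it converges in $p$-variation. On $I^n_i$, the driver differs by $o(1)$ in variation from a path that only traces the $i$-th curve. These curves converge to $e_i$ and have bounded $p$-variation.

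We apply Lemmas \ref{lem:young} and \ref{lem:resp} to the finitely many pieces in their order in time. They show that $X^{n,\eps}-X^\eps\to0$ uniformly outside the $I^n_i$, and that the curve traced by $X^{n,\eps}$ on $I^n_i$ converges to $\Psi_{e_i}(X^\eps_{\tau_i-})$. Changing time inside the $I^n_i$ gives $X^{n,\eps}\to\hat X^\eps$ in $\DD_T$. Also $X^{n,\eps}_t\to X^\eps_t$ almost surely for each fixed $t$. If the responses run monotonically along segments, the same description gives $X^{n,\eps}\to X^\eps$ in $M_1$.

The assertions now follow from the three steps and \cite[Thm.~3.2]{Bil}, because the $J_1$ and $M_1$ distances are bounded by the uniform distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:equiv}(ii) on $[0,r_n]$ gives $\int N_u(e)\,\nu_n(\mathrm de)\le Cnh(ua_n)$ for all $u>0$. In particular $\nu_n(\|e\|>u)\le Cnh(ua_n)$. By \eqref{eq:N} and \eqref{eq:kar}, for every $R>0$,
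\begin{equation}\label{eq:nu}
\limsup_n\int_{\|e\|\le R}\|e\|_p^p\dd\nu_n\le CR^{p-\alpha},\qquad\limsup_n\int_{\|e\|>R}\|e\|\dd\nu_n\le CR^{1-\alpha}.
\end{equation}

(a) By lower semicontinuity, $\nu$ satisfies the same bounds on $\{\|e\|<R\}$ and $\{\|e\|>R\}$, so it is an excursion measure. We verify Definition \ref{def:ED}. Fix $T$, let $k_n=\lceil Tn/r_n\rceil$, and take $\eps$ with $\nu(\|e\|=\eps)=0$. Call the $i$-th block \emph{large} if $\|e^n_i\|>\eps$. Let $J^{n,\eps}$ be the sum of those steps of $Z^n$ that lie in large blocks.

\emph{The large blocks.} Let $l_n=\lceil a_n\rceil$, and obtain $\tilde e^n_i$ from $e^n_i$ by deleting its last $l_n$ steps. By Theorem \ref{thm:equiv}(ii), for every $\delta>0$,
\begin{equation}\label{eq:gap}
k_n\Pro\big(\dE(e^n_1,\tilde e^n_1)>\delta\big)\le Ck_nl_nh(\delta a_n)=O(a_n/r_n)\to0 .
\end{equation}
Hence $(n/r_n)\Pro(\tilde e^n_1\in\cdot\,)\to\nu$. Let $f(t,e)\ge0$ be bounded and Lipschitz, and zero when $\|e\|$ is small. The shortened blocks are separated by gaps of length $l_n$, so repeated use of the covariance inequality gives
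\[
\Big|\E\prod_{i\le k_n}\mathrm e^{-f(ir_n/n,\,\tilde e^n_i)}-\prod_{i\le k_n}\E\,\mathrm e^{-f(ir_n/n,\,\tilde e^n_i)}\Big|\le Ck_n\chi(l_n)=O(a_n/r_n)\to0 .
\]
The second product converges to $\exp(-\int_0^T\!\int(1-\mathrm e^{-f})\dd\nu\dd t)$. Thus the points $(ir_n/n,\tilde e^n_i)$ converge to the Poisson random measure, and by \eqref{eq:gap} so do the points $(ir_n/n,e^n_i)$. The last block is large with probability $o(1)$, so this proves (iii).

Theorem \ref{thm:equiv}(iii) gives tightness of $\|Z^n\|_p$ on bounded intervals. The $p$-variation of $J^{n,\eps}$ is at most $\|Z^n\|_{p,[0,T]}$ times the number of large blocks. This proves (i).

\emph{The small blocks.} Let $\mm^n_\eps=\int_{\|e\|>\eps}\bar e\dd\nu_n$. The second bound in \eqref{eq:nu} gives uniform integrability, so $\mm^n_\eps\to\mm_\eps$. It therefore suffices to estimate $R^n_t=Z^n_t-J^{n,\eps}_t+\mm^n_\eps\lfloor nt\rfloor/n$. The noise is centred, so the increment of $R^n$ over the $i$-th block is
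\[
Y_i=\bar e^n_i\ind_{\{\|e^n_i\|\le\eps\}}-\E\big[\bar e^n_i\ind_{\{\|e^n_i\|\le\eps\}}\big].
\]
Split each interval of a partition at the first and last block boundaries that it contains. This gives
\begin{equation}\label{eq:split}
\|R^n\|_{p,[0,T]}^p\le C\Big\|\sum_{i\le\,\cdot}Y_i\Big\|_{p,[0,k_n]}^p+C\sum_{i\le k_n}\|e^n_i\|_p^p\ind_{\{\|e^n_i\|\le\eps\}}+Ck_n\Big(\frac{r_n|\mm^n_\eps|}n\Big)^p .
\end{equation}
The last term tends to zero. By \eqref{eq:nu}, the expectation of the middle term has upper limit at most $CT\eps^{p-\alpha}$.

For the first term, \eqref{eq:cov} and \eqref{eq:M} give
\[
\sum_{i\le k_n}\E\big|\E[Y_i\,|\,\cF_{(i-2)r_n}]\big|\le C\eps k_n\chi(r_n)=O(nh(r_n))\to0 .
\]
After these conditional expectations are subtracted, the odd and the even terms form two martingales. By \eqref{eq:mart} and \eqref{eq:nu}, the expected $p$-th powers of their $p$-variations have upper limit at most $CT\eps^{p-\alpha}$. So \eqref{eq:split} proves (ii), and Proposition \ref{prop:transfer} gives (a).

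(b) Let $\dim\Hi<\infty$. A step curve with $\|e\|_p\le R$ lies within $\delta$ of a step curve that has at most $(R/\delta)^p$ steps and values in the ball of radius $R$. Hence the closed sets $\{\|e\|_p\le R\}$ are totally bounded, and so compact. By \eqref{eq:nu},
\[
\limsup_n\nu_n(\|e\|_p>R')\le CR^{-\alpha}+CR^{p-\alpha}(R')^{-p},
\]
which is small if first $R$ and then $R'$ is large. Moreover, $\nu_n(\|e\|>\delta)$ is bounded for each $\delta>0$. Prokhorov's theorem and a diagonal argument give a convergent subsequence.

(c) Sufficiency is (a). For necessity, take $U^n_t=\lfloor nt\rfloor/n$, $x_0=0$, $b=\mu=0$ and $\sigma=\mathrm{id}$. Then $X^n=Z^n$ and $\Psi_e(x)=e$. If $\nu$ is a subsequential limit of $\nu_n$, then by (a) the limit of $X^n$ is $Z$ decorated by the curves $e_i$. This decorated path determines the atoms $(t_i,e_i)$, so its law determines $\nu$. All subsequential limits of $\nu_n$ therefore coincide, and (b) completes the proof.
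\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose $\alpha'\in(1+r,\alpha)$ and $s$ with $2\alpha'/\alpha-1<s<\alpha'/\alpha$. Take a stationary renewal process on $\mathbb Z$ whose cycle length $\ell$ satisfies $\Pro(\ell\ge k)=k^{-\alpha'}$. During a cycle of length $\ell$, let the noise make $\lfloor\ell/(4\lfloor\ell^s\rfloor)\rfloor$ anticlockwise circuits of a square of side $\lfloor\ell^s\rfloor$, in unit lattice steps, and then be zero until the cycle ends. This sequence is bounded and stationary. It is centred because its sum over each cycle is zero.

The renewal process is aperiodic and its stationary delay has a finite $r$-th moment. Hence two independent copies renew simultaneously after a time with finite $r$-th moment \cite[Ch.~II]{Lin}. The coupling inequality gives $\chi(m)=O(m^{-r})$.

The longest complete cycle in $[0,n]$ has length of exact order $n^{1/\alpha'}$ in probability, and the two incomplete cycles have tight lengths. Thus $\sup_{t\le1}|Z^n_t|$ is at most of order $n^{s/\alpha'-1/\alpha}$, which tends to zero. A complete cycle is a closed lattice path, so its contribution to $a_n^2\int Z^{n,1}_-\dd Z^{n,2}$ is the enclosed area, counted with multiplicity. This area is nonnegative and asymptotic to $\ell^{1+s}/4$. The incomplete cycles contribute a tight amount. So the integral is at least of order $n^{(1+s)/\alpha'-2/\alpha}$, which tends to infinity.
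\end{proof}

\subsection{Proofs pertaining to Section \ref{sec:examples}}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
We may assume $K>\bar w$. Put
\[
g_t(m)=\E\Big(\frac1m\sum_{k=1}^m(w_k\wedge t)-K\Big)^+,\qquad\eta(\eps)=\limsup_{m\to\infty}\frac{g_{\eps m}(m)}{mh(m)},
\]
so that $\eta(\eps)\to0$ as $\eps\to0$. For a fixed small $\eps$, we have $g(m)\le g_{\eps m}(m)+\E(w_0-\eps m)^+=O(mh(m))$. Markov's inequality gives \eqref{eq:LD} with the constant $K+1$. By Theorem \ref{thm:main}, it remains to prove the moment bound and $\nu_n\to\nu$.

\emph{Step 1: small values.} Fix $\delta>0$, let $t=\eps a_n$ and $u=\delta a_n$, and take $\varphi(z)=z\ind_{\{|z|\le t\}}$. Since $|\varphi(z)|\le|z|\wedge t$, the proof of \eqref{eq:omega} gives $\omega(m)\le C(g_t(m)+\chi(m))$, with $C$ independent of $t$. Let $0<\lambda<1$. For $m\le\lambda u$ we use $\omega(m)\le Cmh(m)$. For $\lambda u<m\le u$ we use $t\le\eps m/(\lambda\delta)$ and $\chi(m)=o(mh(m))$. With $\kappa\in(\alpha-1,1)$, this yields
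\[
\limsup_{n\to\infty}\frac{\omega^*(u)}{uh(u)}\le C\lambda^{1+\kappa-\alpha}+C\eta\Big(\frac\eps{\lambda\delta}\Big).
\]
Let $\eps\to0$ and then $\lambda\to0$. As $\delta$ was arbitrary, Theorem \ref{thm:jump} shows that
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\frac n{r_n}\,\Pro\Big(\max_{k\le r_n}|S^\varphi_k|>\delta a_n\Big)=0\qquad\text{for all }\delta>0 .
\]
The centring in $S^\varphi$ is negligible over one block, because
\begin{equation}\label{eq:centring}
\frac{r_n}{a_n}\,|\E\varphi(\zeta_0)|\le\frac{r_n}{a_n}\,\E[w_0;w_0>\eps a_n]=O(r_n/n).
\end{equation}
Let $e^{n,\eps}$ consist of those steps of $e^n_1$ whose norm exceeds $\eps$. We have shown that
\begin{equation}\label{eq:small}
\lim_{\eps\to0}\limsup_{n\to\infty}\frac n{r_n}\,\Pro\big(\dE(e^n_1,e^{n,\eps})>\delta\big)=0\qquad\text{for all }\delta>0 .
\end{equation}

\emph{Step 2: summability of the clusters.} Apply Theorem \ref{thm:equiv}(ii) to $z\mapsto|z|\ind_{\{|z|>\eps a_n\}}$ at the level $a_n$. Together with \eqref{eq:centring}, it gives
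\[
\limsup_n\frac n{r_n}\,\Pro\Big(\sum_{k\le r_n}w_k\ind_{\{w_k>\eps a_n\}}>2a_n\Big)\le C ,
\]
with $C$ independent of $\eps$. By \eqref{eq:BPS}, $\nu^\circ(\sum_j|q_j|\ind_{\{|q_j|>\eps\}}>2)\le C$. Letting $\eps\to0$, we obtain $\vartheta2^{-\alpha}\E(\sum_j|Q_j|)^\alpha\le C$.

\emph{Step 3: identification of the limit.} For a null sequence $q$, let $e^\eps(q)$ be the step curve formed by its entries of norm larger than $\eps$. This map is continuous at every $q$ that has no entry of norm $\eps$, hence $\nu^\circ$-almost everywhere. Let $f$ be bounded and Lipschitz on $\cE$, and zero near $0$. By \eqref{eq:BPS},
\[
\frac n{r_n}\,\E f(e^{n,\eps})\to\int f(e^\eps(q))\,\nu^\circ(\mathrm dq).
\]
By Step 2 and dominated convergence, the right-hand side tends to $\int f\dd\nu$ as $\eps\to0$. By \eqref{eq:small} and the boundedness of $\nu_n$ away from $0$, the difference between the left-hand side and $\int f\dd\nu_n$ vanishes as $n\to\infty$ and then $\eps\to0$. Hence $\nu_n\to\nu$.
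\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
The Markov property gives $\chi(m)\le C\varrho^m$. For $v\ge1$, the hypothesis with $f(z)=v\ind_{\{|z|>v\}}$ and Karamata's theorem give
\[
\Pro(w_0>v,\ w_k>v)\le h(v)^2+C\varrho^kv^{-1}\E[1+w_0;\,w_0>v]\le h(v)^2+C\varrho^kh(v).
\]
Since $r_nh(ua_n)\to0$, summing over $k$ proves \eqref{eq:AC}. For $t\ge1$, the choice $f(z)=|z|\wedge t$ gives
\[
|\operatorname{Cov}(w_0\wedge t,\,w_k\wedge t)|\le C\varrho^k\,\E[(w_0\wedge t)(1+w_0)]\le C\varrho^kt^2h(t).
\]
Take $K=\bar w+1$. As $(y-1)^+\le y^2$, the expectation in \eqref{eq:LD0} is at most the variance of the average appearing there. For large $m$ this is at most $C\eps^2mh(\eps m)\sim C\eps^{2-\alpha}mh(m)$, which proves \eqref{eq:LD0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ma}]
We have $\|e_z\|=c_*|z|$, where $c_*=\sup_{i\le j}|c_i+\dots+c_j|>0$. Also $\|e_z\|_p\le|z|\sum_j|c_j|$ and $\bar e_z=\psi z$. So $\nu$ is an excursion measure and $Z=\psi Z^\circ$. We verify Definition \ref{def:ED}.

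Let $\theta'_k=\theta_k\ind_{\{c_*|\theta_k|>\eps a_n\}}$ and $\theta''_k=\theta_k-\theta'_k+\E\theta'_0$. The $\theta''_k$ are i.i.d.\ and centred. Regular variation gives
\[
\frac n{a_n}\E|\theta'_0|\le C_\eps,\qquad\frac n{a_n}\,\psi\,\E\theta'_0\to\mm_\eps,\qquad\limsup_n\frac n{a_n^p}\E|\theta''_0|^p\le C\eps^{p-\alpha}.
\]
We decompose
\[
Z^n_t=\sum_{j\ge0}\frac{c_j}{a_n}\sum_{k=1}^{\lfloor nt\rfloor}\theta''_{k-j}+\frac1{a_n}\sum_{k=1}^{\lfloor nt\rfloor}\sum_{j\ge0}c_j\theta'_{k-j}-\frac{\lfloor nt\rfloor}{a_n}\,\psi\,\E\theta'_0 .
\]
For each $j$, the inner sum in the first term is a martingale in its own filtration. By \eqref{eq:mart} and the triangle inequality, the expected $p$-variation of the first term on $[0,T]$ has upper limit at most $C\eps^{1-\alpha/p}\sum_j|c_j|$.

In the second term, keep the summands with $j\le\sqrt n$ and $k-j\ge1$, and call the result $J^{n,\eps}$. Its expected variation is bounded in $n$. The expected variation of the discarded part is at most
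\[
C_\eps\Big(T\sum_{j>\sqrt n}|c_j|+n^{-1/2}\sum_j|c_j|\Big)\to0 .
\]
This proves (i) and (ii) of Definition \ref{def:ED}.

The points $(l/n,\theta_l/a_n)$ with $1\le l\le nT$ and $\theta'_l\ne0$ converge to a Poisson process with intensity $\mathrm dt\otimes\Lambda$ on $[0,T]\times\{c_*|z|>\eps\}$. With probability tending to one, the indices $l$ are more than $2\sqrt n$ from each other and from $nT$. Each of them then contributes to $J^{n,\eps}$ the curve with steps $c_j\theta_l/a_n$, $0\le j\le\sqrt n$, traced in a time of order $n^{-1/2}$. This curve converges to $e_z$ when $\theta_l/a_n\to z$, which proves (iii).

Proposition \ref{prop:transfer} now gives $X^n\Rightarrow\hat X$, and the formula for the jumps follows from the continuity in Lemma \ref{lem:resp}. In the scalar case with $c_j\ge0$ and $\sigma\ge0$, all nonzero steps of $\Psi_{e_z}(x)$ have the sign of $z$. The last part of Proposition \ref{prop:transfer} then gives convergence in $M_1$.
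\end{proof}

\appendix
\section{Young equations with jumps}

The material in this appendix is standard; see \cite{You,FZ}. Let $z$ be a c\`adl\`ag path in a Hilbert space with finite $p$-variation, and let $y$ be an operator-valued c\`adl\`ag path with finite $q$-variation, where $1/p+1/q>1$. The integral $\int y_-\dd z$ exists as the limit of left Riemann sums. The Young--Lo\`eve inequality and its consequence for the indefinite integral are
\begin{align}
\Big|\int_{(s,t]}y_{r-}\dd z_r-y_s(z_t-z_s)\Big|&\le C\|y\|_{q,[s,t]}\|z\|_{p,[s,t]},\label{eq:YL}\\
\Big\|\int y_-\dd z\Big\|_{p,I}&\le C\Big(\sup_I|y|+\|y\|_{q,I}\Big)\|z\|_{p,I}.\label{eq:YL2}
\end{align}
Let $\Sigma$ be an operator-valued map on $\R^d$ with a bounded, locally $\gamma$-H\"older derivative. For paths $x,x'$ in a fixed ball, put $v=x-x'$ and write $\Sigma(x)-\Sigma(x')=\int_0^1D\Sigma(x'+rv)v\dd r$. The product rule for increments gives, on any interval,
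\begin{equation}\label{eq:diff}
\|\Sigma(x)-\Sigma(x')\|_{p/\gamma}\le C\Big(\|v\|_p+\|v\|_\infty\big(\|x\|_p+\|x'\|_p\big)^\gamma\Big).
\end{equation}

\begin{lem}[Stability of Young equations]\label{lem:young}
Let $1\le p<1+\gamma$ and let $\tau_i\in(0,T]$ be distinct. Suppose that $|G_i(x)|\le\lambda_i(1+|x|)$ and that, on each ball $B$, the map $G_i$ has Lipschitz constant at most $C_B\lambda_i$. Let $x$ be a c\`adl\`ag path of finite $p$-variation with
\[
x_t=x_0+\int_0^t\Sigma(x_{s-})\dd z_s+\sum_{\tau_i\le t}G_i(x_{\tau_i-}).
\]
Let $x'$ be such a path with data $x'_0$ and $z'$, and with the sum restricted to $i\in\mathcal I$. If $\|z\|_p$, $\|z'\|_p$ and $\sum_i\lambda_i$ are at most $R$, then $\|x\|_p\le C_R(1+|x_0|)$. If also $|x_0|,|x'_0|\le R$, then
\[
\|x-x'\|_p\le C_R\big(|x_0-x'_0|+\delta\big),\qquad\text{where }\delta=\|z-z'\|_p+\sum_{i\notin\mathcal I}\lambda_i .
\]
\end{lem}

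\begin{proof}
Given $\eta>0$, divide $[0,T)$ into intervals $I=[s,t)$ on which $\|z\|_{p,I}$, $\|z'\|_{p,I}$ and $\sum_{s<\tau_i<t}\lambda_i$ are at most $\eta$. By superadditivity, a greedy choice uses a number of intervals bounded in terms of $R$ and $\eta$.

On such an interval, \eqref{eq:YL2} with $q=p$ gives $\|x\|_{p,I}\le C\eta(1+|x_s|+\|x\|_{p,I})$. At its right endpoint, $|\Delta x_t|\le C_R(1+|x_{t-}|)$. Take $\eta$ with $C\eta\le1/2$ and iterate over the intervals. This proves the first bound.

Both solutions now lie in a fixed ball and have bounded $p$-variation. For $v=x-x'$, \eqref{eq:YL2} with $q=p/\gamma$ and \eqref{eq:diff} give
\[
\|v\|_{p,I}\le C_R\,\eta\big(|v_s|+\|v\|_{p,I}\big)+C_R\,\delta,\qquad|\Delta v_t|\le C_R\big(|v_{t-}|+\delta\big).
\]
Decrease $\eta$ so that $C_R\,\eta\le1/2$ and iterate again.
\end{proof}

\end{document}
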